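\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}

\title{Classification of string links which underlie an interchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A braiding makes the tensor product of a category into a monoidal functor, by way of an interchange transformation. Forcey and Humes determined the four-strand braids which can underlie such an interchange, assuming two associativity conditions, unit conditions, and fixed associators. We ask the same question for a product of any number $k\ge2$ of factors in a tortile category, where the interchange and the associators may be string links and need not be invertible. The main result is that a single associativity condition forces the associators to be trivial and the interchange to be a braid, and that the framed braid group on $k$ strands acts simply transitively on the solutions. It follows that the interchanges fall into $k!$ equivalence classes. We also solve the associativity equation in the whole braid group $B_4$, and answer two questions of Forcey and Humes.
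\end{abstract}

\maketitle

\section{Introduction}

Braiding and interchange are closely related structures on a monoidal category $\V$. Joyal and Street showed in \cite{JS} how to pass in both directions between a braiding and a coherent isomorphism
$$\eta:(A\otimes B)\otimes(C\otimes D)\to(A\otimes C)\otimes(B\otimes D).$$
In the 2-fold monoidal categories of \cite{Balt} the interchange $\eta$ is no longer required to be invertible. Forcey and Humes asked in \cite{FH} which braids $x\in B_4$ give a coherent interchange in every braided category. They keep the given associator, and impose internal and external unit conditions, internal associativity $Lx=Rx$, and external associativity. Their main theorem says that the solutions with permutation $(2\ 3)$ are
$$b_{n^\pm}=(\sigma_2\sigma_1\sigma_3\sigma_2)^{\pm n}\sigma_2^{\pm1}(\sigma_1\sigma_3)^{\mp n},\qquad n\ge0.$$

Two questions left open there concern the subgroups
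$$H=\langle\sigma_2\sigma_1\sigma_3\sigma_2\rangle,\qquad K=\langle\sigma_1\sigma_3\rangle,\qquad K'=\langle\sigma_1,\sigma_3\rangle.$$
The first is whether every solution of $Lx=Rx$ with permutation $(2\ 3)$ lies in $H\sigma_2K'$. The second is whether $H\sigma_2^{\pm1}K\cap K\sigma_2^{\pm1}H$ contains only the $b_{n^\pm}$. Later work on $2k$ strands has been concerned with constructing solutions. Tapo studies a family of braids proposed by Forcey \cite{Tapo}. In the language of quasi-triangular bialgebras, Berenstein, Greenstein and Li construct a solution for each permutation of $k$ letters \cite{BGL}.

Our aim is to find all the solutions, for every $k$, in a class much larger than the braids. In a tortile (or ribbon) category every framed string link defines a natural transformation, in general not invertible. Call a string link on $2k$ strands a \emph{candidate} if its strands, named $u_1,\dots,u_k,v_1,\dots,v_k$ along the top, reach the bottom in the order $u_1,v_1,\dots,u_k,v_k$. Products are read from top to bottom, and $y^{(m_1,\dots,m_n)}$ denotes $y$ with its $i$th strand replaced by $m_i$ parallel copies. As in \cite{FH} and \cite{Tapo}, any $x$ on $2k$ strands has two derived string links on $3k$ strands:
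$$Lx=(x\otimes1_k)\,x^{(2,\dots,2,1,\dots,1)},\qquad Rx=(1_k\otimes x)\,x^{(1,\dots,1,2,\dots,2)}.$$
Here each of the exponents $1$ and $2$ occurs $k$ times.

We also let the associators vary. Let $\phi_0,\dots,\phi_k$ be pure string links on three strands with zero framings. They are not assumed to satisfy the pentagon axiom. Our central question is when we have
\begin{equation}\label{A}
Lx\;(\phi_1\otimes\dots\otimes\phi_k)=\phi_0^{(k,k,k)}\;Rx.\tag{A}
\end{equation}
This is the associativity axiom for $x$ to make the $k$-fold product $\V^k\to\V$ a lax monoidal functor, where the $i$th factor has associator $\phi_i$ and the target has associator $\phi_0$.

The answer is Theorem~\ref{main}. Let $s_k$ be the candidate braid in which $u_j$ passes once in front of $v_i$ for each $i<j$, with no other crossings. For $k\ge2$, equation \eqref{A} holds if and only if every $\phi_i$ is trivial and
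$$x=(\beta\otimes\beta)^{-1}\,s_k\,\beta^{(2,\dots,2)}\;\sigma_1^{2p_1}\sigma_3^{2p_2}\cdots\sigma_{2k-1}^{2p_k}$$
with $\beta\in B_k$ and $p_i\in\Z$. These parameters are unique, and together they form a framed braid. Thus invertibility, the internal unit condition and the choice of associator all follow from one axiom. The braids $b_{n^\pm}$ are the solutions with $k=2$ and $p_1=p_2=0$. That the displayed braids are solutions is easy, and the substance of the theorem is that there are no others.

The second section reviews string links and constructs the solutions. In the third we use three-dimensional topology to show that every solution consists of braids, and in the fourth we prove the main theorem. The fifth section applies it to 2-fold monoidal categories, and the sixth counts equivalence classes. In the seventh we allow an arbitrary permutation. We classify the unital solutions of $Lx=Rx$ for every $k$, and show that the set of all solutions in $B_4$ is $H\cup H\sigma_2K'$. Both questions above then have the answer yes. The last section treats products of enriched categories.

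\section{String Links and Interchange}

We begin with definitions and notation.

\begin{definition}
A \emph{string link} on $n$ strands is a framed tangle in a cylinder $D\times[0,1]$ consisting of $n$ arcs, each joining one of $n$ marked points in the top to one of $n$ marked points in the bottom. It is taken up to isotopy relative to the boundary, and is \emph{pure} if its permutation is trivial. It is a \emph{framed braid} if its strands can be made to descend monotonically, and a \emph{braid} if in addition all framings are zero.
\end{definition}

We write $yz$ for $y$ placed above $z$, and $y\otimes z$ for $y$ placed to the left of $z$. In $\sigma_i$ the strand which starts on the left passes in front. The generator of $B_2$ is $\sigma$, and $\Delta=\sigma_1\sigma_2\sigma_1\in B_3$. Let $\theta_i$ be a full twist in the framing of strand $i$, of the same handedness as $\sigma$. Each element of the framed braid group $FB_k$ is uniquely $\beta\theta_1^{p_1}\cdots\theta_k^{p_k}$ with $\beta\in B_k$.

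In a \emph{cable} $y^{(m_1,\dots,m_n)}$ the copies follow the framing, and $m_i=0$ means that the strand is deleted. We abbreviate $y^{(m,\dots,m)}$ to $y^{(m)}$. A string link tied into the copies of a single strand can be slid along that strand. Twisting a flat band which carries two or three strands shows that
\begin{equation}\label{band}
\theta_1^{(2)}=\theta_1\theta_2\sigma^2,\qquad
\sigma_1^p\,(\sigma^p)^{(2,1)}=\Delta^p=\sigma_2^p\,(\sigma^p)^{(1,2)}\quad(p\in\Z).
\end{equation}

By \cite{Shum}, the free tortile category on a set of objects is equivalent to the category of framed oriented tangles labeled by that set. Hence an equation between string links holds in all tortile categories exactly when it holds up to isotopy. Cabling corresponds to substituting a tensor product for a variable, and deletion to substituting the unit. We suppress the given associator, so it is represented by the trivial braid.

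\begin{definition}
Let $x$ be a string link on $2k$ strands, and let $S,T$ be multisets of elements of $[k]=\{1,\dots,k\}$, with multiplicities $S_i,T_i$. Put
$$x(S,T)=x^{(S_1,\dots,S_k,T_1,\dots,T_k)}.$$
We write $i$ for $\{i\}$ and $+$ for the union of multisets. Call $x$ \emph{unital} if $x([k],\emptyset)=x(\emptyset,[k])=1$. This is the internal unit condition. Call $x$ \emph{interchanging} if it is a candidate and $Lx=Rx$.
\end{definition}

Suppose that a candidate $x$ satisfies \eqref{A}. Cabling the three groups of $k$ strands by $S$, $T$ and $U$ gives an equation which we call $E(S,T,U)$:
$$\bigl(x(S,T)\otimes1\bigr)\,x(S+T,U)\,\Phi=\phi_0^{(|S|,|T|,|U|)}\,\bigl(1\otimes x(T,U)\bigr)\,x(S,T+U),$$
where $\Phi=\bigotimes_i\phi_i^{(S_i,T_i,U_i)}$. Studying an interchange through such specializations is the method of \cite{JS} and \cite{FH}.

For a candidate $x$ and $\beta\in FB_k$ define
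$$x*\beta=(\beta\otimes\beta)^{-1}\,x\,\beta^{(2)}.$$
This is a right action of $FB_k$ on candidates. For pure $\beta$ it is the familiar change of a monoidal structure by a coboundary. By \eqref{band} and by cabling, for a pure braid $\nu$ we have
\begin{equation}\label{act}
\begin{gathered}
x*\theta_i=x\,\sigma_{2i-1}^2,\\
(x*\nu)(S,T)=(\nu^{(S)}\otimes\nu^{(T)})^{-1}\,x(S,T)\,\nu^{(S+T)},
\end{gathered}
\end{equation}
where $\nu^{(S)}=\nu^{(S_1,\dots,S_k)}$.

\begin{lemma}\label{gauge}
Let the candidate $x$ satisfy \eqref{A}. If $\beta\in FB_k$ is pure, or if every $\phi_i$ is trivial, then $x*\beta$ satisfies \eqref{A} with the same $\phi_i$.
\end{lemma}

\begin{proof}
The second factor of $L(x*\beta)$ is $(\beta^{(2)}\otimes\beta)^{-1}x^{(2,\dots,2,1,\dots,1)}\beta^{(3)}$. After cancellation,
$$L(x*\beta)=(\beta\otimes\beta\otimes\beta)^{-1}\,Lx\;\beta^{(3)},$$
and the same holds for $R$. Sliding along cables shows that $\beta\otimes\beta\otimes\beta$ commutes with $\phi_0^{(k,k,k)}$. Under either hypothesis it also shows that $\beta^{(3)}$ commutes with $\phi_1\otimes\dots\otimes\phi_k$.
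\end{proof}

Suppose that each strand of a braid is given an integer level. Call the braid \emph{layered} if it has a diagram in which strands of equal level never cross and the higher level is in front at every crossing. Each level can then be pushed into its own vertical plane. So a layered braid is determined by its levels and its permutation.

\begin{lemma}\label{exist}
For every $\beta\in FB_k$, the string link $s_k*\beta$ is an interchanging braid.
\end{lemma}

\begin{proof}
Give level $i$ to the $i$th strand in each group of $k$. Then $Ls_k$ and $Rs_k$ are layered and have the same permutation, so they are equal. Now apply Lemma~\ref{gauge}. The framings cancel by \eqref{act}.
\end{proof}

\section{Obstructions to Knotting}

In this section we show that a solution of \eqref{A} consists of braids. The associators are handled by a numerical invariant. That invariant says nothing about $x$, which occurs twice on each side, so for $x$ we use embedded annuli.

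The punctured top of a string link includes into the complement by a homology isomorphism. By Stallings' theorem \cite{Stal} the inclusion induces isomorphisms on all lower central quotients of fundamental groups. Free groups are residually nilpotent, so the punctured top is $\pi_1$-injective. The same holds for the bottom.

Let $M$ be the exterior of a string link $y$ on $n$ strands. Let $\gamma\subset\partial M$ consist of the $n$ annuli around the strands and the wall $\partial D\times[0,1]$. Then $(M,\gamma)$ is an irreducible balanced sutured manifold. It is taut, since a connected surface with nonzero class in $H_2(M,\gamma)\cong\Z$ meets all $n+1$ annuli. It is a product exactly when $y$ is a framed braid. Let $\rho(y)$ be the rank of its sutured Floer homology. We use three published facts.
\begin{enumerate}
\item A taut balanced sutured manifold has rank at least $1$, and rank $1$ only if it is a product \cite[Theorems 1.4 and 9.7]{J2}.
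\item Cutting along a product disc does not change the rank \cite[Lemma 9.13]{J1}.
\item If a horizontal surface cuts a taut balanced sutured manifold in two, the rank is the product of the ranks of the pieces \cite[Section 4]{Ni}, \cite[Section 8]{J2}.
\end{enumerate}
Related formulas for the Floer homology of string links appear in \cite{Rob}. Only the next lemma depends on these facts.

\begin{lemma}\label{floer}
If $k\ge2$ and a candidate $x$ satisfies \eqref{A}, then every $\phi_i$ is a braid.
\end{lemma}

\begin{proof}
By fact (3), $\rho(yz)=\rho(y)\rho(z)$. There is a product disc between two adjacent parallel strands, and another between an outermost straight strand and the wall. So $\rho$ is unchanged by cabling with positive multiplicities, and by adding straight strands on either side. In particular $\rho(y\otimes z)=\rho(y)\rho(z)$.

Apply $\rho$ to $E(i,i,i)$ and cancel $\rho(x(i,i))^2$. This gives $\rho(\phi_i)=\rho(\phi_0)$. Apply $\rho$ to \eqref{A} and cancel $\rho(x)^2$. This gives $\rho(\phi_0)^k=\rho(\phi_0)$. Hence $\rho(\phi_i)=1$ for all $i$, and fact (1) applies.
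\end{proof}

\begin{definition}
A \emph{tube} for a string link is a properly embedded annulus in the cylinder which misses the strands and the wall, and has one boundary circle in the top and one in the bottom. It \emph{encloses} the strands which start inside its top circle. We require it to enclose at least one strand.
\end{definition}

The core of a tube is homologous to a nonempty sum of distinct meridians, so it is not contractible in the complement. The complement of a braid is a product, so a tube extends through any braid attached above or below.

\begin{lemma}\label{factor}
If $yz$ has a tube, then $y$ has a tube with the same top circle.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the punctured disc between $y$ and $z$. It is $\pi_1$-injective on both sides, hence in the complement of $yz$ by van Kampen's theorem. Among tubes with the given boundary choose one, $A$, which meets $\Sigma$ transversely in the fewest circles.

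Such a circle is contractible in $A$ exactly when it is contractible in the complement, and so exactly when it is contractible in $\Sigma$. If there were a contractible one, an innermost such circle would bound a disc in $\Sigma$ with interior disjoint from $A$. Replacing the disc which it bounds in $A$ by a parallel copy of this disc would reduce the intersection. Thus every circle is a core of $A$. The part of $A$ between its top circle and the nearest of these cores is a tube for $y$.
\end{proof}

\begin{lemma}\label{split}
Let $y$ have at least two strands, and suppose that deleting any one strand from $y$ leaves a braid. Suppose that $1_1\otimes y$ or $y\otimes1_1$ has a tube enclosing the added strand and exactly one strand of $y$. Then $y$ is a braid.
\end{lemma}

\begin{proof}
Let $P=\ell\times[0,1]$ be the vertical rectangle separating the added strand from $y$, where $\ell$ is a chord of $D$. Choose a tube $A$ transverse to $P$ and enclosing the two given strands, minimizing first $|\partial A\cap P|$ and then the number of components of $A\cap P$. Disc replacement as in Lemma~\ref{factor} shows that $A\cap P$ contains no circles.

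Suppose that an arc of $A\cap P$ has both ends in the top. Relative to its ends it is homotopic in $A$ to an arc of the top circle, and in $P$ to an arc of $\ell$. By $\pi_1$-injectivity these two arcs are homotopic in the punctured top. By the bigon criterion \cite[Section 1.2]{FM}, the top circle and $\ell$ then bound an embedded bigon free of punctures. An isotopy across it reduces $|\partial A\cap P|$, which is impossible. The bottom is treated in the same way. So every arc of $A\cap P$ runs from top to bottom. There is at least one arc, since $A$ encloses strands on both sides of $P$. Thus $P$ cuts $A$ into rectangles.

In the top disc of $y$, join the enclosed marked point to another marked point by a path. This path crosses the top circle an odd number of times. Hence it crosses the top edge of one of the rectangles, say $Q$, an odd number of times. The disc $Q$ is properly embedded in the cylinder of $y$, misses the strands, and has strands on both sides.

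Straighten the two edges of $Q$ which lie in $P$. By attaching braids above and below $y$ we can also put its top and bottom edges in standard position. Two properly embedded discs in a ball with the same boundary are isotopic relative to that boundary, so $Q$ can now be made vertical. Therefore
$$y=\beta\,(y'\otimes y'')\,\beta',$$
where $\beta,\beta'$ are braids and $y',y''$ each have at least one strand. Deleting the strands of $y''$ from this equation shows that $y'$ is a braid. Likewise $y''$ is a braid, and so $y$ is one.
\end{proof}

\begin{lemma}\label{braid}
Let $k\ge1$. If a candidate $x$ satisfies \eqref{A} and every $\phi_i$ is a braid, then $x$ is a braid.
\end{lemma}

\begin{proof}
We show that $x(S,T)$ is a braid by induction on $n=|S|+|T|$.

The equations $E(i,\emptyset,\emptyset)$ and $E(\emptyset,\emptyset,i)$ say that each single strand of $x$ equals its own square. Knot genus and framing are additive, so each strand is unknotted with framing zero. This settles $n=1$.

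Next put $J=x(i,i)$. The equation $E(i,i,i)$ is
$$(J\otimes1)\,J^{(2,1)}\phi_i=\phi_0\,(1\otimes J)\,J^{(1,2)}.$$
The right side has a tube enclosing strands 2 and 3, which surrounds the first copy of $J$ and then follows the doubled strand. By Lemma~\ref{factor}, $J\otimes1$ has such a tube. By Lemma~\ref{split}, $J$ is a braid.

Now let $n\ge2$, and first consider $y=x(i,U)$ with $|U|=n-1$. The equation $E(i,i,U)$ is
$$(J\otimes1)\,y^{(2,1,\dots,1)}\,\Phi=\phi_0^{(1,1,n-1)}\,(1_1\otimes y)\,x(i,i+U).$$
The cable of $y$ has a tube enclosing its first two strands. The factors involving $J$, $\Phi$ and $\phi_0$ are pure braids. So $(1_1\otimes y)\,x(i,i+U)$ has a tube enclosing its first two strands, and by Lemma~\ref{factor} so does $1_1\otimes y$. By the inductive hypothesis and Lemma~\ref{split}, $y$ is a braid.

For $S=i+S'$ with $S'\ne\emptyset$ and $|S|+|U|=n$, every factor in $E(i,S',U)$ other than $x(S,U)$ is now known to be a braid. Hence $x(S,U)$ is a braid. Finally, for $U=i+U'$ of size $n$, the equation $E(\emptyset,i,U')$ gives the same conclusion for $x(\emptyset,U)$.
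\end{proof}

\section{Interchanging String Links}

What remains is a problem about braid groups. The first lemma is a variant, using only one hexagon, of Drinfeld's observation that the hexagon equations are rigid in the discrete braid group \cite[Section 4]{Dr}.

\begin{lemma}\label{hex}
Let $\phi\in B_3$ be pure with trivial two-strand sub-braids, and let $\lambda$ be odd. If
$$\sigma_1^\lambda\,\phi\,\sigma_2^\lambda\,\phi^{-1}\sigma_1^\lambda\,\phi=\Delta^\lambda,$$
then $\lambda=\pm1$ and $\phi=1$.
\end{lemma}

\begin{proof}
For $e\in\Z^2$ let $T_e(z)=z+\det(e,z)\,e$. The standard homomorphism $B_3\to SL_2(\Z)$ sends $\sigma_i$ to $T_{e_i}$, where $e_1,e_2$ is the standard basis. The preimage of $\{\pm I\}$ is $\langle\Delta^2\rangle$, and $\Delta e_2=e_1$. Pure braids act trivially modulo 2, so $e=\phi e_2=(m,n)$ has $n$ odd.

Apply both sides of the equation to $e_2$. Since $T_{e_1}$ fixes $e_1$, we obtain
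$$\pm e_1=T_e^\lambda T_{e_1}^\lambda e=(1-\lambda^2n^2)\,e+\lambda n\,e_1.$$
The second coordinate gives $\lambda^2=n^2=1$.

Now $\sigma_1^{-mn}\phi$ sends $e_2$ to $\pm e_2$, so its matrix is a power of $T_{e_2}$ up to sign. Thus $\phi=\sigma_1^a\sigma_2^b\Delta^{2c}$, and $a,b$ are even because $\phi$ is pure. The two-strand sub-braids have exponents $a+2c$, $b+2c$ and $2c$. Hence $a=b=c=0$.
\end{proof}

\begin{lemma}\label{pairs}
If $k\ge2$ and a candidate $x$ satisfies \eqref{A}, then $x$ is a unital braid and every $\phi_i$ is trivial. Moreover, for $i<j$,
$$x(j,i)=\sigma^{\lambda_{ij}}x(i,j)\quad\text{with }\lambda_{ij}=\pm1.$$
\end{lemma}

\begin{proof}
By Lemmas~\ref{floer} and~\ref{braid} everything in \eqref{A} is a braid, so we may cancel. The equations $E([k],\emptyset,\emptyset)$ and $E(\emptyset,\emptyset,[k])$ say that $x([k],\emptyset)$ and $x(\emptyset,[k])$ equal their own squares. So $x$ is unital.

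For $i\ne j$ the equation $E(i,j,\emptyset)$ now reads $x(i,j)=\phi_0^{(1,1,0)}x(i,j)$. Together with $E(i,\emptyset,j)$ and $E(\emptyset,i,j)$, this shows that the two-strand sub-braids of $\phi=\phi_0$ are trivial. Write $x(i,i)=\sigma^{2p}$. By \eqref{band}, $E(i,i,i)$ reads $\Delta^{2p}\phi_i=\phi\Delta^{2p}$. Since $\Delta^2$ is central, $\phi_i=\phi$.

Fix $i<j$. Then $x(i,j)$ is an even power of $\sigma$, and $x(j,i)=\sigma^\lambda x(i,j)$ with $\lambda$ odd. By \eqref{act} and Lemma~\ref{gauge}, acting by a pure framed braid changes neither $\lambda$ nor $\phi$, and lets us assume
$$x(j,j)=x(i,j)=1,\qquad x(j,i)=\sigma^\lambda.$$
The equations $E(i,j,j)$, $E(j,i,j)$ and $E(j,j,i)$ have $\Phi=1$, and become
\begin{align*}
x(i+j,j)&=\phi,\\
\sigma_1^\lambda\,x(i+j,j)&=\phi\,x(j,i+j),\\
(\sigma^\lambda)^{(2,1)}&=\phi\,\sigma_2^\lambda\,x(j,i+j).
\end{align*}
Substitute the first two into the third and use \eqref{band}. The result is the equation of Lemma~\ref{hex}.
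\end{proof}

We can now prove the classification. The passage from pairs of factors to $k$ factors by way of the Yang--Baxter equation follows the pattern of iterated distributive laws in \cite{Cheng}. The transitive systems of signs which arise are those used in \cite{BGL} to construct solutions.

\begin{theorem}\label{main}
Let $k\ge2$, let $x$ be a candidate string link on $2k$ strands, and let $\phi_0,\dots,\phi_k$ be pure three-strand string links with zero framings. Then \eqref{A} holds if and only if every $\phi_i$ is trivial and
$$x=(\beta\otimes\beta)^{-1}\,s_k\,\beta^{(2)}$$
for some framed braid $\beta\in FB_k$. In that case $\beta$ is unique, and $x$ is a unital braid.
\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{exist}. For necessity we will rebuild $x$ from its sub-braids, show that the signs $\lambda_{ij}$ define a total order, and recognize the result as $s_k*\beta$. Uniqueness comes last.

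Assume \eqref{A}. By Lemma~\ref{pairs}, $x$ is a unital braid and the $\phi_i$ are trivial. Acting by twists $\theta_i$, we may assume $x(i,i)=1$ for all $i$.

For a word $\omega$ in the alphabet $[k]$, let $\bar\omega$ be its multiset of letters. Define braids $\Gamma(\omega)$ by letting $\Gamma$ of the empty word be the empty braid, and
$$\Gamma(\omega i)=(\Gamma(\omega)\otimes1)\,x(\bar\omega,i).$$
Then for all words $\omega,\omega'$,
\begin{equation}\label{mult}
\Gamma(\omega\omega')=\bigl(\Gamma(\omega)\otimes\Gamma(\omega')\bigr)\,x(\bar\omega,\bar\omega').
\end{equation}
Indeed, for empty $\omega'$ this is the unit condition, and the step from $\omega'$ to $\omega'i$ is $E(\bar\omega,\bar\omega',i)$. Since $\Gamma(ij)=x(i,j)$, two applications of \eqref{mult} give
\begin{equation}\label{swap}
\Gamma(\omega\,ji\,\omega')=\sigma_{|\omega|+1}^{\lambda_{ij}}\,\Gamma(\omega\,ij\,\omega')\qquad(i<j).
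\end{equation}

Let $\nu$ be the pure braid $\Gamma(12\cdots k)$. Since $\Gamma(ii)=1$, equation \eqref{mult} gives $\Gamma(1122\cdots kk)=\nu^{(2)}$. Sort the word $1\cdots k\,1\cdots k$ by repeatedly exchanging adjacent letters which are in decreasing order. By \eqref{mult} and \eqref{swap},
$$(\nu\otimes\nu)\,x=\Gamma(1\cdots k\,1\cdots k)=t\,\nu^{(2)}.$$
Here $t$ is a candidate braid in which strands with equal letters never cross, and $u_j$ crosses $v_i$ with sign $\lambda_{ij}$ for $i<j$. Thus $x=t*\nu$.

For $i<j<l$, sorting the word $lji$ in the two possible ways gives
$$\sigma_1^{\lambda_{jl}}\sigma_2^{\lambda_{il}}\sigma_1^{\lambda_{ij}}=\sigma_2^{\lambda_{ij}}\sigma_1^{\lambda_{il}}\sigma_2^{\lambda_{jl}}.$$
If $\lambda_{ij}=\lambda_{jl}=-\lambda_{il}$, this equation or its inverse says $\sigma_1\sigma_2^{-1}\sigma_1=\sigma_2\sigma_1^{-1}\sigma_2$. That is false, since the matrices of the two sides in $SL_2(\Z)$ are
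$$\begin{pmatrix}2&3\\1&2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}2&-1\\-3&2\end{pmatrix}.$$
For $i<j$ put $i\prec j$ if $\lambda_{ij}=1$, and $j\prec i$ otherwise. We have just excluded cycles of length three, so $\prec$ is a total order.

Let $d(i)$ be the rank of $i$ in this order. Then $t$ is layered, with $u_i$ and $v_i$ at level $d(i)$. Let $\delta\in B_k$ be the layered braid whose levels read $1,\dots,k$ along the top and $d(1),\dots,d(k)$ along the bottom. Then $s_k*\delta$ is layered, with the same levels and permutation as $t$. Hence $t=s_k*\delta$ and $x=s_k*(\delta\nu)$.

For uniqueness suppose that $s_k*\beta=s_k$, and write $\beta=\beta_0\theta_1^{p_1}\cdots\theta_k^{p_k}$ with $\beta_0\in B_k$. The strands $u_i$ and $v_i$ do not cross in $s_k*\beta_0$, so $(s_k*\beta)(i,i)=\sigma^{2p_i}$. Thus every $p_i$ is zero.

Suppose that $\beta$ reverses the order of two strands $i<j$, and let $c$ be their signed number of crossings. Count crossings on both sides of $(\beta\otimes\beta)s_k=s_k\beta^{(2)}$. The pair $u_i,v_j$ gives $1=c$, while the pair $u_j,v_i$ gives $0=1+c$. This contradiction shows that $\beta$ is pure. By \eqref{act}, acting by a pure braid $\beta$ multiplies $\Gamma(1\cdots k)$ on the right by $\beta$. Hence $\beta=1$.
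\end{proof}

\begin{remark}\label{one}
The hypothesis $k\ge2$ is needed. For $k=1$, equation \eqref{A} holds with $x=1$ and any $\phi_0=\phi_1$. With trivial associators, Lemma~\ref{braid} still shows that the solutions for $k=1$ are the braids $\sigma^{2p}=s_1*\theta_1^p$.
\end{remark}

\section{$2$-fold Monoidal Categories}

We return to four strands, where $s_2=\sigma_2$. Put $\kappa=\sigma_1\sigma_3$ and $h=\sigma^{(2)}=\sigma_2\kappa\sigma_2$. The half twist $h\kappa=\kappa h$ commutes with $\sigma_2$ and with $\kappa$. So for $n\in\Z$ we may define
$$b_n=s_2*\sigma^n=\kappa^{-n}\sigma_2h^n=h^n\sigma_2\kappa^{-n}.$$
Since $\sigma_2^{-1}=h^{-1}\sigma_2\kappa$, we have $b_{n^+}=b_n$ and $b_{n^-}=b_{-n-1}$. The two families of \cite{FH} therefore form one orbit of $B_2$.

Consider a 2-fold monoidal structure with $\otimes_1=\otimes_2=\otimes$, interchange $x$, and associators $\alpha^1,\alpha^2$. Its internal associativity axiom is \eqref{A} with $k=2$ and every $\phi_i=\alpha^1$. Its external associativity axiom is
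\begin{equation}\label{ext}
x^{(2,1,2,1)}\,(x\otimes1_2)\,(\alpha^2)^{(2)}=(\alpha^2\otimes\alpha^2)\,x^{(1,2,1,2)}\,(1_2\otimes x).
\end{equation}

\begin{theorem}\label{twofold}
Let $x$ be a string link on four strands with permutation $(2\ 3)$, and let $\alpha^1,\alpha^2$ be pure three-strand string links with zero framings. The two associativity axioms hold if and only if $\alpha^1=\alpha^2=1$ and $x=b_n$ for some $n\in\Z$. In particular they imply the unit conditions, the pentagon axioms, and invertibility.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, internal associativity says that $\alpha^1=1$ and $x=b_n\sigma_1^{2p}\sigma_3^{2q}$. Let $y^\circ$ be $y$ rotated by 180 degrees in the page. Rotation turns \eqref{ext} into \eqref{A} for the candidate $x^\circ$, with every $\phi_i=(\alpha^2)^\circ$. So \eqref{ext} implies that $\alpha^2=1$ and that $x^\circ$ is unital. The latter is the external unit condition $x(1,1)=x(2,2)=1$, and gives $p=q=0$. Conversely, the two expressions for $b_n$ show that $b_n^\circ=b_n$, so $b_n$ satisfies both axioms.
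\end{proof}

\section{Equivalence of Interchanges}

A pure framed braid $\nu$ on $k$ strands is a natural automorphism of the $k$-fold product. It is monoidal from the structure $x$ to the structure $x'$ exactly when $x\,\nu^{(2)}=(\nu\otimes\nu)\,x'$, that is, when $x'=x*\nu$. In that case we call $x$ and $x'$ \emph{equivalent}.

\begin{theorem}
The interchanging string links on $2k$ strands form exactly $k!$ equivalence classes. Two members of one class are related by exactly one pure framed braid.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Remark~\ref{one}, the only framed braid carrying $s_k*\beta$ to $s_k*\beta'$ is $\beta^{-1}\beta'$. It is pure exactly when $\beta$ and $\beta'$ have the same permutation.
\end{proof}

Each class contains exactly one of the layered braids $t$ from the proof of Theorem~\ref{main}. These are the braid forms of the twists in \cite{BGL}, so that list is complete up to equivalence. For $k=2$ the $b_n$ are divided by the parity of $n$, in agreement with the two classes found in \cite{FH}.

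\section{Obstructions to Other Permutations}

The equation $Lx=Rx$ makes sense whatever the permutation of $x$, and it is in this generality that it is studied in \cite{Tapo}. We show that the additional unital solutions all come from half twists and cabling.

\begin{theorem}\label{perm}
A unital string link $x$ on $2k$ strands, with any permutation, satisfies $Lx=Rx$ if and only if
$$x=y^{(m_1,\dots,m_r,m_1,\dots,m_r)},\qquad y=(s_r*\beta)\,\sigma_1^{p_1}\sigma_3^{p_2}\cdots\sigma_{2r-1}^{p_r},$$
for some positive integers $m_i$ with sum $k$, some $\beta\in B_r$, and some $p_i\in\Z$.
\end{theorem}

\begin{proof}
Assume $Lx=Rx$. Group the bottom positions of $x$ into $k$ consecutive pairs. Say that $u_i$ ends in pair $f(i)$ and $v_i$ in pair $g(i)$. Since $x$ is unital, $f$ and $g$ are weakly increasing. Deleting the last $k$ strands from $Lx=Rx$ gives $x=x([k],f[k])$, and deleting the first $k$ gives $x=x(g[k],[k])$. Here images are counted with multiplicity. By cabling,
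\begin{equation}\label{fg}
x(S,T)=x(S,fT)=x(gS,T).
\end{equation}

Read the bottom of $x$ as a word in the letters $u$ and $v$. Suppose that it begins with exactly $m\ge1$ letters $u$. The initial run of $u$'s in $x(g[k],[k])$ has length equal to the number of $v$'s in the first $m$ pairs of $x$. By \eqref{fg} this number is $m$, so the word begins with $u^mv^m$. If the word begins with $v$, the same argument using $f$ shows that it begins with some $v^mu^m$. Deleting the strands with subscripts at most $m$ leaves a unital solution on $2(k-m)$ strands. By induction the word is a concatenation of blocks $u^{m_i}v^{m_i}$ or $v^{m_i}u^{m_i}$.

Number the subscripts in one block from $1$ to $m$. On that block $f$ and $g$ are, in some order, the maps $j\mapsto\lceil j/2\rceil$ and $j\mapsto\lceil(m+j)/2\rceil$. A high iterate of either map is constant. Hence for large $N$, equation \eqref{fg} gives
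$$x=x(g^N[k],f^N[k])=y^{(m_1,\dots,m_r,m_1,\dots,m_r)},$$
where $y$ has $2r$ strands and its strands $u_i,v_i$ both end in pair $i$.

For any such $y$ and its cable $x$, the derived links $Lx$ and $Rx$ are the corresponding cables of $Ly$ and $Ry$. Cabling with positive multiplicities is undone by deletion, so $Lx=Rx$ is equivalent to $Ly=Ry$. Next let $\tau=\sigma^{q_1}\otimes\dots\otimes\sigma^{q_r}$. Sliding each $\sigma^{q_i}$ down its doubled strand and using \eqref{band} gives
$$L(y\tau)=Ly\,(\Delta^{q_1}\otimes\dots\otimes\Delta^{q_r}),$$
and the same for $R$. So $y$ is a solution exactly when $y\tau$ is. We can choose $\tau$ to make $y\tau$ a candidate. Both directions now follow from Theorem~\ref{main}, Remark~\ref{one} and \eqref{act}.
\end{proof}

On four strands the unit condition can be dropped as well. This answers the two questions from the introduction.

\begin{corollary}\label{four}
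The set of all $x\in B_4$ with $Lx=Rx$ is $H\cup H\sigma_2K'$. Moreover,
$$H\sigma_2^{\pm1}K\cap K\sigma_2^{\pm1}H=\{b_n:n\in\Z\}.$$
\end{corollary}

\begin{proof}
Let $Lx=Rx$, put $a=x([2],\emptyset)$ and $a'=x(\emptyset,[2])$, and define $f,g$ as above. If $f$ is injective, so is $g$. Keeping only the first two or the last two strands of $Lx=Rx$ then gives $a^2=a$ and $a'=a'^2$.

Otherwise $f$ and $g$ are constant, with values $p\ne q$. Keeping strands $1$ and $2+p$ gives $x(1,p)\,a=x(1,p)$. Keeping strands $2+q$ and $5$ gives $x(q,1)=x(q,1)\,a'$. In either case $x$ is unital, so Theorem~\ref{perm} applies. The choice $r=1$ gives $H$. The choice $r=2$ gives the braids $b_n\sigma_1^{p_1}\sigma_3^{p_2}$, which make up $H\sigma_2K'$.

In the second statement the signs are immaterial, because $\sigma_2^{-1}=b_{-1}$. Every $b_n$ lies in both double cosets. In $b_n\sigma_1^{p_1}\sigma_3^{p_2}$, the two strands ending in pair $i$ form the sub-braid $\sigma^{p_i}$. In an element of $K\sigma_2H$ these two sub-braids are trivial. So an element of the intersection has $p_1=p_2=0$.
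\end{proof}

\begin{remark}
Let $d_p=1_p\otimes\sigma^{(k-p)}\otimes1_p$ for $0\le p\le k/2$. The preprint \cite{Tapo} states that every product of these braids with increasing subscripts satisfies $Lx=Rx$. Such products are unital, so they fall under Theorem~\ref{perm}, which shows that a restriction on the subscripts is needed. For $k=6$ the bottom word of $d_2d_3$ begins $uuvu$, and is not a concatenation of blocks. Indeed $L(d_2d_3)$ and $R(d_2d_3)$ have different strands in the fourth bottom position.

For $k\ge3$ we have not determined the solutions of $Lx=Rx$, if there are any, which are neither unital nor candidates.
\end{remark}

\section{Implications for Enriched Categories}

The question of \cite{FH} arose from tensor products of enriched categories. Given $\V$-categories $\A_1,\dots,\A_k$, take the cartesian product of their sets of objects and the tensor products of their hom-objects. A candidate $x$, followed by the composition morphisms of the $\A_i$, defines a composition on these data.

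\begin{theorem}
This composition is associative for every tortile category $\V$ and all $\V$-categories $\A_1,\dots,\A_k$ if and only if $x=s_k*\beta$ for some $\beta\in FB_k$.
\end{theorem}

\begin{proof}
By naturality, the two legs of the associativity diagram are $Lx$ and $Rx$, each followed by the threefold compositions of the $\A_i$. This gives sufficiency.

For necessity let $\V$ be the additive envelope of the $\Z$-linearized category of framed oriented tangles with labels $U_i,V_i,W_i$. Let $\A_i$ have objects $0,1,2,3$, with
$$\A_i(2,3)=U_i,\qquad\A_i(1,2)=V_i,\qquad\A_i(0,1)=W_i.$$
For $p\le q$ let $\A_i(p,q)=\A_i(q-1,q)\otimes\dots\otimes\A_i(p,p+1)$, and for $p>q$ let it be zero. Each composition morphism is an identity or has source zero. Associativity at the objects $(0,\dots,0),\dots,(3,\dots,3)$ is then exactly the equation $Lx=Rx$ between string links. Theorem~\ref{main} and Remark~\ref{one} complete the proof.
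\end{proof}

Each $s_k*\beta$ is a braid, so all of these products are already defined over any braided category. The duals and twist of a tortile category yield no further ones given by string links.

\end{document}
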